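\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\Rn}{\mathbb R^n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Atomic blocks and commutators]{Atomic blocks and commutators of singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be a non-constant $BMO$-function. Ky identified the largest subspace $H^1_b(\Rn)$ of $H^1(\Rn)$ that all commutators $[b,T]$ of Calder\'on-Zygmund operators map into $L^1(\Rn)$, and asked whether it has an atomic characterization. We answer this question. For every $b$, the space $H^1_b(\Rn)$ consists exactly of the $\ell^1$-sums of $b$-blocks. These are finite combinations of classical atoms which are orthogonal to $b$ as a whole and satisfy a size condition of $L\log L$ type. Ordinary atoms are not enough. The atomic space of P\'erez is always dense in $H^1_b(\Rn)$, but it is a proper subspace for some $b\in C^\infty_0(\Rn)$. For some bounded $b$, no size condition on the modulus of the atoms gives an atomic decomposition, and the $L\log L$ condition on blocks is optimal. We also obtain necessary and sufficient conditions for commutators to map $H^1_b(\Rn)$ into $H^1(\Rn)$ or into $h^1(\Rn)$.
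\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Calder\'on-Zygmund operator and $b\in BMO(\Rn)$. The commutator
$$[b,T](f)=bT(f)-T(bf)$$
is bounded on $L^p(\Rn)$ for $1<p<\infty$, by the theorem of Coifman, Rochberg and Weiss \cite{CRW}. Unlike $T$, it need not map $H^1(\Rn)$ into $L^1(\Rn)$ (see \cite{HST}). P\'erez \cite{Pe} therefore considered $b$-atoms, which are the functions $a$ such that, for some cube $Q$,
$$\operatorname{supp}a\subset Q,\qquad \|a\|_{L^\infty}\le |Q|^{-1},\qquad \int a=\int ab=0.$$
Their $\ell^1$-sums form a space $\mathcal H^1_b(\Rn)$.

Ky \cite{Ky} proved the bilinear decomposition
\begin{equation}\label{bil}
[b,T](f)=\mathfrak R_T(f,b)+T(\mathfrak S(f,b)),
\end{equation}
in which $\mathfrak R_T$ and $\mathfrak S$ are bounded from $H^1\times BMO$ into $L^1$. From it he determined the largest subspace $H^1_b(\Rn)$ of $H^1(\Rn)$ on which all these commutators take values in $L^1(\Rn)$. This space is defined by a maximal function and contains $\mathcal H^1_b(\Rn)$. Ky left open {\sl whether $H^1_b(\Rn)$ has an atomic characterization}. His theory has since been carried over to other settings, such as martingales \cite{BJXYZ} and Orlicz-Hardy spaces \cite{ZF}. Dafni and Lau \cite{DL} point out that the inclusion $H^1_b\subset\mathcal H^1_b$ had not been established, and we know of no later answer to either question.

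Our first purpose is to give an atomic characterization valid for every $b$ (Theorem \ref{main}). It uses blocks, a device introduced by Tolsa \cite{To} for non-doubling measures. A $b$-block is a finite combination of classical atoms, and only the sum is required to be orthogonal to $b$. Its size is measured in $L\log L$, each atom being weighted by the mean oscillation of $b$ on its own cube.

The idea is the following. In an atomic decomposition of $f$, an atom $a_j$ on a cube $Q_j$ carries the charge $\mu_j=\int a_jb$, and $f\in H^1_b$ exactly when $\sum_j\mu_j\chi_{Q_j}/|Q_j|\in H^1$. The usual atomic decomposition of this last function moves charges to new cubes, where $b$ may oscillate too little to carry them. We show instead that the positive and negative charges already present can be matched with each other at a controlled cost (Proposition \ref{match}).

Our second purpose is to show that blocks cannot be avoided. The inclusion $H^1_b\subset \mathcal H^1_b$ is false, even for smooth compactly supported $b$ (Theorem \ref{perez}). For a suitable bounded $b$, it remains false whatever size condition one imposes on the modulus of the atoms. For the same $b$, the $L\log L$ condition on blocks is optimal (Theorem \ref{solid}).

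Our third purpose is to find the exact hypotheses in the endpoint estimates of \cite{Ky}. The class $\mathcal K$ of operators used there is the largest possible one for linear operators (Proposition \ref{classK}). Ky proved that $[b,T]$ maps $H^1_b$ into $H^1$ if $T^*1=T^*b=0$, and into $h^1$ if $T1=T^*1=0$ and $b\in BMO^{\log}$. For operators with $T^*1=0$, we show that the first conclusion holds exactly when $T^*b$ is a multiple of $b$. We obtain the second without assuming $T1=0$, and for a strictly larger class of symbols, which for real $b$ is the largest possible (Theorems \ref{H1} and \ref{h1}). We do not determine the symbols for which $\mathcal H^1_b=H^1_b$, and these last two theorems do not cover operators with $T^*1\ne0$.

Section 2 collects the definitions and the results of \cite{Ky} that we use, and Section 3 contains the statements. The matching of charges is carried out in Section 4 and applied to $H^1_b$ in Section 5. Section 6 gives the counterexamples, and Section 7 the estimates into Hardy spaces.

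The letter $C$ stands for a constant which may vary between occurrences. Cubes have sides parallel to the axes and are closed, except for dyadic cubes, which are half-open. We write $\ell(Q)$ for the side length of $Q$, $tQ$ for its concentric dilate, $g_Q$ for the mean of $g$ on $Q$, and
$$p_Q=\frac{\chi_Q}{|Q|},\qquad \sigma_g(Q)=\frac1{|Q|}\int_Q|g-g_Q|,\qquad \|g\|_{BMO}=\sup_Q\sigma_g(Q).$$
Functions are complex-valued and pairings are bilinear.

\section{Preliminaries and notation}

\subsection{Function spaces}
For $1<q\le\infty$, an $L^q$-atom related to $Q$ is a function $a$ supported in $Q$ with $\int a=0$ and $\|a\|_{L^q}\le|Q|^{1/q-1}$. It is a $(q,b)$-atom if moreover $\int ab=0$. The $\ell^1$-sums of $(q,b)$-atoms form the space $\mathcal H^{1,q}_b$, so that $\mathcal H^1_b=\mathcal H^{1,\infty}_b$. We use freely the atomic decomposition and the Riesz transform characterization of $H^1$, its duality with $BMO$, and the John-Nirenberg inequality (see \cite{St}).

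For a Young function $\Psi$ we put
$$\|g\|_{\Psi,Q}=\inf\Big\{\lambda>0:\frac1{|Q|}\int_Q\Psi(|g|/\lambda)\le1\Big\}.$$
For $\Phi(t)=t(1+\log^+t)$ this norm is written $\|g\|_{L\log L,Q}$. The John-Nirenberg inequality and H\"older's inequality in Orlicz spaces give
\begin{equation}\label{JN}
\int_Q|g|\,|h-h_Q|\le C|Q|\,\|g\|_{L\log L,Q}\|h\|_{BMO}.
\end{equation}
By duality, a bounded function $g$ supported in $Q$ with $\int g=0$ satisfies
\begin{equation}\label{LlogL}
\|g\|_{H^1}\le C|Q|\,\|g\|_{L\log L,Q}.
\end{equation}
In particular, $\|p_P-p_Q\|_{H^1}\le C\log(e|Q|/|P|)$ when $P\subset Q$.

Let $h^1$ be Goldberg's local Hardy space \cite{Go}, so that $H^1\subset h^1\subset L^1$. Put $\Lambda(r)=\log(e+1/r)$. Then
\begin{equation}\label{pQ}
\|p_Q\|_{h^1}\approx\Lambda(\ell(Q)).
\end{equation}
The upper bound follows by comparing $p_Q$ with the corresponding function for a unit cube, and the lower bound by testing against a truncated logarithm in $bmo$. We let $LMO$ be the space of functions $b$ with $\sup_Q\Lambda(\ell(Q))\sigma_b(Q)<\infty$. The space $BMO^{\log}$ of \cite{Ky} requires in addition logarithmic decay of the oscillation at infinity. It is strictly smaller: for instance $\sin x_1\in LMO\setminus BMO^{\log}$.

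\subsection{Calder\'on-Zygmund operators}
By this we mean $L^2$-bounded operators whose kernels satisfy the standard size condition and the standard H\"older condition, of some order $\delta\in(0,1]$, in both variables. The Riesz transforms are denoted by $\mathcal R_1,\dots,\mathcal R_n$. The condition $T^*1=0$ means that $\int Ta=0$ for all atoms $a$. In that case $T$ is bounded on $H^1$, and its transpose $T^*$ acts on $BMO$ modulo constants.

Following \cite{Ky}, a linear operator belongs to the class $\mathcal K$ if it is bounded from $H^1$ into $L^1$ and
$$\|(b-b_Q)Ta\|_{L^1}\le C\|b\|_{BMO}$$
for all $b\in BMO$ and all $L^2$-atoms $a$ related to $Q$. Every Calder\'on-Zygmund operator is in $\mathcal K$.

\subsection{The bilinear decomposition}
Let $\mathfrak M$ be the nontangential grand maximal operator. For non-constant $b\in BMO$, the space $H^1_b$ is the set of $f\in H^1$ for which
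$$\|f\|_{H^1_b}=\|f\|_{H^1}\|b\|_{BMO}+\int_{\Rn}\mathfrak M\big((b(x)-b)f\big)(x)\,dx$$
is finite. Fix a compactly supported wavelet basis $\{\psi_I^\sigma\}$ as in \cite{Ky}, and put
$$\mathfrak S(f,b)=-\sum_{I,\sigma}\langle f,\psi^\sigma_I\rangle\langle b,\psi^\sigma_I\rangle(\psi_I^\sigma)^2 .$$
This operator is bounded from $H^1\times BMO$ into $L^1$ (see \cite{BGK}). The next statement gathers Theorems 3.2, 3.3, 5.1 and 5.2 of \cite{Ky}.

\begin{theoremA}
Let $b$ be a non-constant $BMO$-function.

i) For each Calder\'on-Zygmund operator $T$ there is a bounded bilinear operator $\mathfrak R_T:H^1\times BMO\to L^1$ such that \eqref{bil} holds for all $f\in H^1$.

ii) Let $f\in H^1$. Then $f\in H^1_b$ if and only if $\mathfrak S(f,b)\in H^1$, and if and only if $[b,T](f)\in L^1$ for all Calder\'on-Zygmund operators $T$. Moreover,
$$\|f\|_{H^1_b}\approx\|f\|_{H^1}\|b\|_{BMO}+\|\mathfrak S(f,b)\|_{H^1}.$$

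iii) If $T\in\mathcal K$, then $\|[b,T](f)\|_{L^1}\le C\|f\|_{H^1_b}$.

iv) Every $(q,b)$-atom satisfies $\|a\|_{H^1_b}\le C_q\|b\|_{BMO}$.

All the constants are independent of $b$.
\end{theoremA}

Since $\mathfrak S(\cdot,b)$ is continuous from $H^1$ into $L^1$, part ii) shows that $H^1_b$ is complete.

\section{Atomic blocks and commutators}

\subsection{The decomposition theorem}

\begin{definition}\label{block}
Let $b$ be a non-constant $BMO$-function. A $b$-block related to the cube $Q$ is a finite sum $A=\sum_ja_j$, where each $a_j$ is bounded and supported in a cube $Q_j\subset Q$, and

i) $\int a_j=0$ for every $j$, and $\int Ab=0$;

ii) $\sum_j|Q_j|\,\|a_j\|_{L^\infty}\le1$;

iii) $\big\|\sum_j\sigma_b(Q_j)\|a_j\|_{L^\infty}\chi_{Q_j}\big\|_{L\log L,Q}\le\|b\|_{BMO}|Q|^{-1}$.
\end{definition}

The blocks with a single term and $Q_1=Q$ are exactly the $b$-atoms.

\begin{theorem}[Atomic decomposition]\label{main}
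Let $b$ be a non-constant $BMO$-function. For $f\in L^1(\Rn)$, the following are equivalent:

i) $f\in H^1$ and $[b,T](f)\in L^1$ for every Calder\'on-Zygmund operator $T$.

ii) $f\in H^1_b$.

iii) $f=\sum_k\lambda_kA_k$ in $L^1$, where the $A_k$ are $b$-blocks and $\sum_k|\lambda_k|<\infty$.

In this case the series converges in $H^1_b$, and
$$\|f\|_{H^1_b}\approx\|b\|_{BMO}\inf\sum_k|\lambda_k|,$$
where the infimum is over all such representations and the constants depend only on $n$.
\end{theorem}

The equivalence of i) and ii) is part of Theorem A; the new statement is iii). Since every block is a multiple of a $b$-atom, we get the following.

\begin{corollary}
The finite linear combinations of $b$-atoms are dense in $H^1_b$. In particular, $H^1_b$ is the closure of $\mathcal H^1_b$ for the norm $\|\cdot\|_{H^1_b}$.
\end{corollary}

\subsection{Optimality}

\begin{theorem}\label{perez}
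There exist a real function $b\in C^\infty_0(\Rn)$ and a function $f\in H^1_b$ such that $f\notin\mathcal H^{1,q}_b$ for every $q\in(1,\infty]$.
\end{theorem}

One may hope to repair this by weakening the size condition on the atoms. Let $b$ be bounded. Call a family $\mathcal A\subset L^1$ {\sl solid} if
$$a\in\mathcal A,\quad |u|\le|a|,\quad \int u=\int ub=0\qquad\Longrightarrow\qquad u\in\mathcal A.$$
The atoms or molecules defined by these two moment conditions and by bounds in any function lattices form a solid family. This includes weighted Lebesgue and Orlicz norms, which may depend on the cube and on $b$. We say that $\mathcal A$ {\sl generates} $H^1_b$ if every $f\in H^1_b$ is the sum in $L^1$ of a series $\sum_i\lambda_ia_i$ with $a_i\in\mathcal A$ and $\sum_i|\lambda_i|<\infty$.

\begin{theorem}\label{solid}
There exists a real, bounded, compactly supported function $b$ with the following two properties.

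i) No solid bounded subset of $H^1_b$ generates $H^1_b$.

ii) Let $\Psi$ be a Young function with $\Psi(t)/(t\log t)\to\infty$ as $t\to\infty$. The blocks obtained by using $\|\cdot\|_{\Psi,Q}$ in Definition \ref{block} iii) do not generate $H^1_b$.
\end{theorem}

The next result is the converse of Theorem A iii). If $a$ is a $(2,b)$-atom, then $a$ and $ba$ belong to $H^1$, so $[b,T](a)$ is defined as soon as $T$ is defined on $H^1$.

\begin{proposition}\label{classK}
Let $T:H^1\to L^1$ be bounded and linear. If $\|[b,T](a)\|_{L^1}\le C\|b\|_{BMO}$ for all $b\in BMO$ and all $(2,b)$-atoms $a$, then $T\in\mathcal K$.
\end{proposition}

\subsection{Commutators with values in Hardy spaces}

\begin{theorem}\label{H1}
Let $b$ be a non-constant $BMO$-function and $T$ a Calder\'on-Zygmund operator with $T^*1=0$. Then $[b,T]$ is bounded from $H^1_b$ into $H^1$ if and only if $T^*b=cb$ modulo constants, for some $c\in\mathbb C$.
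\end{theorem}

The sufficiency also follows by applying \cite[Theorem 3.6]{Ky} to $T-c\,{\rm Id}$.

\begin{theorem}\label{h1}
Let $b$ be a non-constant $BMO$-function, and consider the statements:

i) $b\in LMO$.

ii) $[b,T]$ is bounded from $H^1_b$ into $h^1$ for every Calder\'on-Zygmund operator with $T^*1=0$.

iii) $[b,\mathcal R_j]$ is bounded from $H^1_b$ into $h^1$ for $j=1,\dots,n$.

Then i) $\Rightarrow$ ii) $\Rightarrow$ iii). If $b$ is real, the three statements are equivalent.
\end{theorem}

The implication iii) $\Rightarrow$ i) fails for complex $b$. On the line, $b(x)=\log|x|-\frac{i\pi}2\operatorname{sgn}x$ is an eigenvector of the Hilbert transform, so iii) holds by Theorem \ref{H1}, but $b\notin LMO$.

Logarithmic conditions on $b$ also govern the boundedness of commutators on the whole of a local Hardy space; see \cite{DL} and the characterizations in \cite{BDK}. In Theorem \ref{h1} the test functions must be orthogonal to $b$, so the oscillation of $b$ can only be recovered indirectly.

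\section{A decomposition which preserves signs}

The following proposition does not involve $b$. It is close in spirit to a dual form of Sundberg's description of the traces of $BMOA$ on interpolating sequences \cite{Su}, which we do not use. The averaging over dyadic grids in Step 1 goes back to Davis \cite{Da} and to Garnett and Jones \cite{GJ}.

\begin{proposition}\label{match}
Let $(Q_j)$ be a finite or infinite sequence of cubes and $(\mu_j)$ a summable sequence of nonzero real numbers, such that $F=\sum_j\mu_jp_{Q_j}\in H^1$. For a nonnegative sequence $\theta$, put $G_\theta=\sum_j\theta(j)|\mu_j|p_{Q_j}$. There exist countably many finitely supported nonnegative sequences $\theta_i$ and cubes $R_i$ such that

i) $\sum_i\theta_i(j)=1$ for every $j$;

ii) $\sum_j\theta_i(j)\mu_j=0$ for every $i$, and $Q_j\subset R_i$ whenever $\theta_i(j)\ne0$;

iii) $\sum_i|R_i|\,\|G_{\theta_i}\|_{L\log L,R_i}\le C\mathcal E$, where $\mathcal E=\|F\|_{H^1}+\sum_j|\mu_j|$ and $C=C(n)$.
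\end{proposition}

\begin{proof}
{\sl Step 1: choice of a grid.} Let $\mathcal D$ be the random dyadic grid whose cubes of side $2^k$ are
$$2^k([0,1)^n+z)+\sum_{i<k}2^i\omega_i,\qquad z\in\mathbb Z^n,$$
where the $\omega_i$ are independent and uniform in $\{0,1\}^n$. The probability that a cube $Q$ lies in no cube of $\mathcal D$ of side $2^k$ is at most $n2^{-k}\ell(Q)$. Hence the smallest $\widehat Q\in\mathcal D$ containing $Q$ exists almost surely, and $\mathbb E\log(e|\widehat Q|/|Q|)\le C$.

Put $M_{\mathcal D}u(x)=\sup_{x\in I\in\mathcal D}|u_I|$. If $u$ is an $L^\infty$-atom related to $Q$, then $M_{\mathcal D}u$ vanishes outside $\widehat Q$ and is dominated by the Hardy-Littlewood maximal function of $p_Q$. So
$$\|M_{\mathcal D}u\|_{L^1}\le C\log(e|\widehat Q|/|Q|).$$

For each $j$ choose $I_j\in\mathcal D$ with $I_j\subset Q_j$ and $\ell(I_j)>\ell(Q_j)/4$. Then $Q_j\subset8I_j$. Put
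$$F'=\sum_j\mu_jp_{I_j}=F+\sum_j\mu_j(p_{I_j}-p_{Q_j}).$$
Each $p_{I_j}-p_{Q_j}$ is $4^n$ times an $L^\infty$-atom related to $Q_j$. Decompose $F$ into $L^\infty$-atoms, apply the last estimate to every term, and take the expectation of the resulting bound. We find a grid, fixed from now on, for which $\|M_{\mathcal D}F'\|_{L^1}\le C\mathcal E$.

\medskip
{\sl Step 2: stopping cubes.} For $I\in\mathcal D$, define
$$m(I)=\sum_{j:\,I_j\subset I}\mu_j,\qquad v(I)=\sum_{j:\,I\subset3Q_j}\frac{|\mu_j|}{|Q_j|}+\max_{I'}\frac{|m(I')|}{|I'|},$$
where $I'$ runs over the children of $I$. Let $V(x)=\sup_{I\ni x}v(I)$. We claim that $\|V\|_{L^1}\le C\mathcal E$.

The first term of $v$ contributes at most $\sum_j|\mu_j|\chi_{3Q_j}/|Q_j|$ to $V$. For the second, note that
$$\frac{m(I)}{|I|}=F'_I-\sum_{j:\,I_j\supsetneq I}\frac{\mu_j}{|I_j|}.$$
Thus $|m(I)|/|I|\le V_0$ on $I$, where $V_0=M_{\mathcal D}F'+\sum_j|\mu_j|p_{I_j}$. The union of the parents of the cubes with $|m(I)|/|I|>t$ therefore has measure at most $2^n|\{V_0>t\}|$. Integrating in $t$ proves the claim.

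For $k\in\mathbb Z$, let $\mathcal S_k$ be the family of maximal cubes $S\in\mathcal D$ with $v(S)>2^k$. The parent of such a cube has $v\le2^k$, so $|m(S)|\le2^k|S|$. Hence
\begin{equation}\label{stop}
\sum_k\sum_{S\in\mathcal S_k}|m(S)|\le\sum_k\sum_{S\in\mathcal S_k}2^k|S|\le2\|V\|_{L^1}\le C\mathcal E.
\end{equation}
Since $v(I_j)>0$ and $V\in L^1$, there is a largest integer $k_j$ such that $I_j$ lies in a cube of $\mathcal S_{k_j}$. Then $v(I_j)\le2^{k_j+1}$, and we deduce that
\begin{equation}\label{layer}
\sum_{j:\,k_j=l}|\mu_j|p_{Q_j}\le2^{l+1}\qquad(l\in\mathbb Z).
\end{equation}
Indeed, take finitely many of these cubes $Q_j$ containing a given point, and let $Q_{j_0}$ be the smallest. Then $I_{j_0}\subset3Q_j$ for all of them, so the corresponding part of the sum is at most $v(I_{j_0})$.

\medskip
{\sl Step 3: matching.} Let $S\in\mathcal S_k$. Below, $S'$ runs over the cubes of $\mathcal S_{k+1}$ contained in $S$, and $t^\pm=\max(\pm t,0)$. The indices $j$ with $I_j\subset S$ either have $k_j=k$, or have $I_j\subset S'$ for exactly one $S'$. Put
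$$P^\pm(k,S)=\sum_{j:\,I_j\subset S,\ k_j=k}\mu_j^\pm+\sum_{S'}m(S')^\pm .$$
Then $P^+-P^-=m(S)$. So the numbers $s^\pm(k,S)=m(S)^\pm/P^\pm(k,S)$, with $0/0=0$, lie in $[0,1]$.

We define the fraction $w_k(j)$ of the charge $\mu_j$ which is still unmatched after level $k$, the levels being visited in decreasing order. Put $w_k(j)=1$ for $k>k_j$, and
$$w_k(j)=s^\pm(k,S)\,w_{k+1}(j)\qquad\text{for }k\le k_j,$$
where $S$ is the cube of $\mathcal S_k$ containing $I_j$, and $\pm$ is the sign of $\mu_j$. We claim that
\begin{equation}\label{flow}
\sum_{j:\,I_j\subset S}w_k(j)\mu_j^\pm=m(S)^\pm\qquad(S\in\mathcal S_k).
\end{equation}
Fix a sign, and let $d(k,S)$ be the left side minus the right side. The definitions give $d(k,S)=s^\pm(k,S)\sum_{S'}d(k+1,S')$. Both sides of \eqref{flow} lie between $0$ and $\sum_{I_j\subset S}|\mu_j|$. Iterating, we get for every $l>k$
$$|d(k,S)|\le\sum_{S''\in\mathcal S_l}|d(l,S'')|\le\sum_{j:\,k_j\ge l}|\mu_j|.$$
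The right side tends to $0$ as $l\to\infty$, which proves \eqref{flow}.

By \eqref{flow} and \eqref{stop},
\begin{equation}\label{travel}
\sum_j|\mu_j|\sum_{k\le k_j}w_k(j)=\sum_k\sum_{S\in\mathcal S_k}|m(S)|\le C\mathcal E.
\end{equation}
In particular $w_k(j)\to0$ as $k\to-\infty$. For $S\in\mathcal S_k$, define
$$\theta_{k,S}(j)=w_{k+1}(j)-w_k(j)\quad\text{if }I_j\subset S,\qquad\theta_{k,S}(j)=0\quad\text{otherwise}.$$
These sequences are nonnegative, and their sum over $(k,S)$ is $1$. Applying \eqref{flow} at the levels $k+1$ and $k$ gives $\sum_j\theta_{k,S}(j)\mu_j=m(S)-m(S)=0$. Also, $Q_j\subset8S$ when $\theta_{k,S}(j)\ne0$. Thus i) and ii) hold with the cubes $8S$.

\medskip
{\sl Step 4: the cost.} If $0\le g_i\le2^{i+1}$ for $i\ge0$, and $t=\sum_ig_i<\infty$, then
$$\Phi(t)\le C\sum_i(1+i)g_i.$$
Indeed, the terms with $2^{i+3}\le t$ add up to at most $t/2$, and for the other terms $\log^+t\le i+3$. By \eqref{layer}, this applies pointwise to
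$$g_i=2^{-k}\sum_{j:\,k_j=k+i}\theta_{k,S}(j)|\mu_j|p_{Q_j},$$
whose sum is $2^{-k}G$ with $G=G_{\theta_{k,S}}$. Using the convexity of $\Phi$, we obtain
\begin{align*}
|8S|\,\|G\|_{L\log L,8S}&\le2^k|8S|+2^k\int\Phi(2^{-k}G)\\
&\le8^n2^k|S|+C\sum_j(1+k_j-k)\theta_{k,S}(j)|\mu_j|.
\end{align*}
Now sum over $(k,S)$. Since
$$\sum_{k\le k_j}(k_j-k)\big(w_{k+1}(j)-w_k(j)\big)=\sum_{k\le k_j}w_k(j),$$
the total is at most $C\mathcal E$, by \eqref{stop} and \eqref{travel}. This is iii).

\medskip
{\sl Step 5: finite supports.} Fix a nonzero sequence $\theta=\theta_{k,S}$, and let $\tau=\sum_j\theta(j)\mu_j^+=\sum_j\theta(j)\mu_j^-$. For $0\le t<\tau$, define $\theta^t$ by
$$\theta^t(j)|\mu_j|=\min\Big\{\theta(j)|\mu_j|,\ \Big(t-\sum_{i<j}\theta(i)\mu_i^\pm\Big)^+\Big\},$$
where $\pm$ is the sign of $\mu_j$. This keeps the first $t$ units of charge of each sign. So $\theta^t$ is finitely supported, $\sum_j\theta^t(j)\mu_j=0$, and $\theta^t$ increases to $\theta$ as $t\uparrow\tau$. By dominated convergence we can choose $0=t_0<t_1<\cdots$, tending to $\tau$, such that
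$$\|G_{\theta-\theta^{t_i}}\|_{L\log L,8S}\le2^{-i}\|G_\theta\|_{L\log L,8S}.$$
Replace $\theta$ by the sequences $\theta^{t_{i+1}}-\theta^{t_i}$, $i\ge0$. This preserves i) and ii), and at most doubles the sum in iii).
\end{proof}

\section{The space $H^1_b(\Rn)$}

We first express membership in $H^1_b$ in terms of charges. The computation with Riesz transforms is the one used for $b$-atoms in \cite[Theorem 5.2]{Ky}.

\begin{lemma}\label{charge}
Let $b$ be a non-constant $BMO$-function and $f=\sum_ja_j$, where $a_j$ is supported in a cube $Q_j$, $\int a_j=0$, and $\kappa=\sum_j|Q_j|\,\|a_j\|_{L^\infty}<\infty$. Put
$$\mu_j=\int a_jb,\qquad F=\sum_j\mu_jp_{Q_j}.$$
Then $f\in H^1_b$ if and only if $F\in H^1$, and
$$\|f\|_{H^1_b}+\kappa\|b\|_{BMO}\approx\|F\|_{H^1}+\kappa\|b\|_{BMO}.$$
\end{lemma}

\begin{proof}
Let $a$ be an $L^\infty$-atom related to $Q$, and let $g=\mathfrak S(a,b)+(b-b_Q)a$. Then $\|g\|_{L^1}\le C\|b\|_{BMO}$, and Theorem A i) gives
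$$\mathcal R_ig=(b-b_Q)\mathcal R_ia-\mathfrak R_{\mathcal R_i}(a,b),\qquad i=1,\dots,n.$$
Since $\mathcal R_i\in\mathcal K$, it follows that $\|g\|_{H^1}\le C\|b\|_{BMO}$. Moreover,
\begin{equation}\label{ba}
\Big\|(b-b_Q)a-\Big(\int ab\Big)p_Q\Big\|_{H^1}\le C\|b\|_{BMO},
\end{equation}
because this function is $C\|b\|_{BMO}$ times an $L^2$-atom. Subtract, and sum over $j$. As $\mathfrak S(\cdot,b)$ is continuous from $H^1$ into $L^1$, we get $\|\mathfrak S(f,b)+F\|_{H^1}\le C\kappa\|b\|_{BMO}$. The lemma follows from Theorem A ii).
\end{proof}

With the same notation, the cancellation of $a_j$ gives
\begin{equation}\label{mu}
|\mu_j|\le\sigma_b(Q_j)|Q_j|\,\|a_j\|_{L^\infty}.
\end{equation}
This bound is essentially attained. If $\sigma_b(Q)>0$, choose $\xi$ with $|\xi|\le1$ and $\xi(b-b_Q)=|b-b_Q|$, and put $e_Q=(\xi-\xi_Q)p_Q/\sigma_b(Q)$. Then
\begin{equation}\label{eQ}
\int e_Q=0,\qquad\int e_Qb=1,\qquad|Q|\,\|e_Q\|_{L^\infty}\le\frac2{\sigma_b(Q)}.
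\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity we may assume $\|b\|_{BMO}=1$.

iii) $\Rightarrow$ ii). Let $A=\sum_ja_j$ be a $b$-block related to $Q$, and let $F$ be as in Lemma \ref{charge}. Then $F$ is bounded and supported in $Q$, and $\int F=\int Ab=0$. By \eqref{mu}, $|F|$ is dominated by the function in Definition \ref{block} iii). So \eqref{LlogL} gives $\|F\|_{H^1}\le C$, and hence $\|A\|_{H^1_b}\le C$. Since $H^1_b$ is complete, any series as in iii) converges in $H^1_b$, and $\|f\|_{H^1_b}\le C\sum_k|\lambda_k|$.

ii) $\Rightarrow$ iii). Let $f\in H^1_b$. Write $f=\sum_ja_j$ as in Lemma \ref{charge}, with $\kappa\le C\|f\|_{H^1}$. Then $\|F\|_{H^1}\le C\|f\|_{H^1_b}$.

If $\mu_j=0$, then $a_j$ is $|Q_j|\,\|a_j\|_{L^\infty}$ times a $b$-atom. Otherwise $\sigma_b(Q_j)>0$, and by \eqref{mu} and \eqref{eQ} the function $a_j-\mu_je_{Q_j}$ is $3|Q_j|\,\|a_j\|_{L^\infty}$ times a $b$-atom. These $b$-atoms are blocks, and their coefficients add up to at most $3\kappa$.

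It remains to decompose $\sum_j\nu_je_{Q_j}$, where $\nu_j=\operatorname{Re}\mu_j$ or $\nu_j=\operatorname{Im}\mu_j$, and the indices with $\nu_j=0$ are omitted. The function $\sum_j\nu_jp_{Q_j}$ is $\operatorname{Re}F$ or $\operatorname{Im}F$, so it belongs to $H^1$. Also
$$\sum_j|\nu_j|\le\sum_j\frac{|\nu_j|}{\sigma_b(Q_j)}\le\kappa.$$
Apply Proposition \ref{match} to $(\nu_j)$, and put
$$B_i=\sum_j\theta_i(j)\nu_je_{Q_j},\qquad\lambda_i=2\sum_j\frac{\theta_i(j)|\nu_j|}{\sigma_b(Q_j)}+2|R_i|\,\|G_{\theta_i}\|_{L\log L,R_i}.$$
By \eqref{eQ}, we have $\int B_ib=\sum_j\theta_i(j)\nu_j=0$, and $B_i$ is $\lambda_i$ times a $b$-block related to $R_i$. Since $\sum_i\theta_i(j)=1$, the double series converges absolutely in $L^1$ and $\sum_iB_i=\sum_j\nu_je_{Q_j}$. Finally,
$$\sum_i\lambda_i\le2\kappa+C(\|F\|_{H^1}+\kappa)\le C\|f\|_{H^1_b}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{classK}]
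Let $a$ be an $L^2$-atom related to $Q$. Choose a function $a_0$ with $|a_0|=p_Q$ and $\int a_0=0$. Writing $a=(a+2a_0)-2a_0$, we reduce to atoms with $\|a\|_{L^1}\ge1/3$.

Given $b$, choose $\xi$ with $|\xi|\le1$ and $\xi a=|a|$, and put $b'=b-\xi\,\|a\|_{L^1}^{-1}\int ab$. Then $\|b'-b\|_{L^\infty}\le C\|b\|_{BMO}$, and $a$ is a $(2,b')$-atom. So $(b'-b'_Q)a$ is $C\|b\|_{BMO}$ times an $L^{3/2}$-atom. Therefore
$$(b'-b'_Q)Ta=[b',T](a)+T\big((b'-b'_Q)a\big)$$
has $L^1$-norm at most $C\|b\|_{BMO}$. As $\|Ta\|_{L^1}\le C$, the same bound holds for $(b-b_Q)Ta$.
\end{proof}

\section{Proof of Theorem \ref{perez} and Theorem \ref{solid}}

Both theorems come from one construction. It depends on a non-constant $1$-periodic function $s:\mathbb R\to[0,1]$, on numbers $0<\varepsilon_k\le1/k$, and on integers $D_k\ge2$, for $k\ge1$. In this section constants may depend on these data, but not on $k$.

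Let $R_k$ be the cube with center $z_k=(2^{-k},0,\dots,0)$ and side $r_k=2^{-k-2}$. The cubes $2R_k$ are pairwise disjoint. Put $I_k=2^{-D_k-k}R_k$. Let $J_k\subset R_k$ be the translate of $2^{-D_k}R_k$ by its own side length in the first coordinate direction. Fix $\zeta\in C^\infty_0((-1,1)^n)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]^n$. Define
$$b(x)=\sum_k\varepsilon_k\,\zeta\Big(\frac{x-z_k}{r_k}\Big)\,s\Big(\frac{x_1}{\ell(I_k)}\Big).$$
Then $0\le b\le1$, and $b\le\varepsilon_k$ on $R_k$. By periodicity, $\sigma_b(I_k)=\sigma_b(J_k)=c_s\varepsilon_k$, where $c_s>0$ depends only on $s$.

Next, with $|\cdot|_\infty$ the maximum norm, put
$$\varphi_k(x)=\min\Big\{\log_2^+\frac{r_k}{2|x-z_k|_\infty},\ D_k+k\Big\},\qquad h_k=(\varphi_k-D_k)^+.$$
These functions are bounded, and their $BMO$-norms are at most $C$. The function $\varphi_k$ vanishes outside $R_k$. The function $h_k$ vanishes outside $\frac14R_k$ and on $J_k$, and equals $k$ on $I_k$. Consider the functionals
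$$L_k(f)=\frac1{\varepsilon_k}\int fh_kb,$$
each of which is continuous on $L^1$.

\begin{lemma}\label{big}
The norm of $L_k$ on $H^1_b$ is at least $k/C$. Consequently, a family $\mathcal A$ with $\sup_{a\in\mathcal A}|L_k(a)|=o(k)$ does not generate $H^1_b$.
\end{lemma}

\begin{proof}
Let $f_k=\varepsilon_k(e_{I_k}-e_{J_k})$. In Lemma \ref{charge} we have $\kappa\le4/c_s$ and $F=\varepsilon_k(p_{I_k}-p_{J_k})$. Both cubes lie in $3\cdot2^{-D_k}R_k$, so $\|F\|_{H^1}\le Ck\varepsilon_k\le C$. Hence $\|f_k\|_{H^1_b}\le C$, while $L_k(f_k)=k$.

Suppose that $\mathcal A$ generates $H^1_b$, and let $\delta_k=1+\sup_{a\in\mathcal A}|L_k(a)|$. Then the functionals $L_k/\delta_k$ are pointwise bounded on $H^1_b$. By the Banach-Steinhaus theorem they are uniformly bounded, so $\delta_k\ge k/C$.
\end{proof}

For a cube $P$, put $c_k(P)=(h_k)_P$ if $P\subset R_k$, and $c_k(P)=0$ otherwise. A cube which meets $\frac14R_k$ and is not contained in $R_k$ has side at least $3r_k/8$. Since $\int h_k\le C|R_k|$, we have in all cases
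\begin{equation}\label{ck}
|c_k(P)-(h_k)_P|\le C.
\end{equation}
It follows that every $L^q$-atom $a$ related to $P$ satisfies
\begin{equation}\label{Lk}
\Big|L_k(a)-\frac{c_k(P)}{\varepsilon_k}\int ab\Big|\le\int|a|\,|h_k-c_k(P)|\le C_q.
\end{equation}
The first inequality holds because $h_k-c_k(P)$ vanishes on $P\setminus R_k$, and $b\le\varepsilon_k$ on $R_k$. The second follows from \eqref{ck} and the John-Nirenberg inequality.

\begin{proof}[Proof of Theorem \ref{perez}]
Take $s$ smooth, $D_k=2$ and $\varepsilon_k=2^{-k^2}$. Then $\ell(I_k)=2^{-2k-4}$, so the series defining $b$ converges uniformly with all its derivatives, and $b\in C^\infty_0$. By \eqref{Lk}, $|L_k(a)|\le C_q$ for all $(q,b)$-atoms. Thus $\sup_k|L_k(f)|<\infty$ whenever $f$ belongs to some $\mathcal H^{1,q}_b$. By Lemma \ref{big} and the Banach-Steinhaus theorem, some $f\in H^1_b$ has $\sup_k|L_k(f)|=\infty$.
\end{proof}

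\begin{proof}[Proof of Theorem \ref{solid}]
Let $s$ be the periodic extension of $\chi_{[0,1/2)}$ from $[0,1)$, and take $\varepsilon_k=1/k$ and $D_k=k^2+1$. On $R_k$ we then have $b=\varepsilon_k\chi_{E_k}$ for a set $E_k\subset R_k$.

\medskip
i) Let $\mathcal A$ be solid and bounded in $H^1_b$, and let $a\in\mathcal A$. We show that $|L_k(a)|\le C$, and then Lemma \ref{big} applies. We may assume that $\int_{E_k}|a|>0$.

Let $c\in[0,D_k+k]$ be a median of $\varphi_k$ for the measure $|a|\chi_{E_k}dx$. Define $\xi=\operatorname{sgn}(\varphi_k-c)$ where $\varphi_k\ne c$. Because $c$ is a median, we can give $\xi$ a constant value in $[-1,1]$ on $\{\varphi_k=c\}$ so that $u=\xi|a|\chi_{E_k}$ has integral zero. As $b$ is constant on $E_k$, we also have $\int ub=0$. Hence $u\in\mathcal A$, and
\begin{equation}\label{median}
\int_{E_k}|a|\,|\varphi_k-c|=\int u\varphi_k\le C\|u\|_{H^1}\le C.
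\end{equation}

Next write $a=\sum_ja_j$ as in Lemma \ref{charge}, with $\kappa+\|F\|_{H^1}\le C$. Then
$$\varepsilon_k\int_{E_k}a\varphi_k=\int a\varphi_kb=\sum_j\int a_j\big(\varphi_k-(\varphi_k)_{Q_j}\big)b+\int F\varphi_k.$$
The right side is bounded by $C$, since $|b|\le1$ and $\|\varphi_k\|_{BMO}\le C$. With \eqref{median}, this gives $c\,|\int_{E_k}a|\le Ck$.

Finally, $|h_k-(c-D_k)^+|\le|\varphi_k-c|$, and $(c-D_k)^+\le kc/D_k\le c/k$. Therefore
$$|L_k(a)|=\Big|\int_{E_k}ah_k\Big|\le\int_{E_k}|a|\,|\varphi_k-c|+\frac ck\Big|\int_{E_k}a\Big|\le C.$$

\medskip
ii) Let $A=\sum_ja_j$ be a block related to $Q$ for the norm $\|\cdot\|_{\Psi,Q}$. Put $\mu_j=\int a_jb$ and $F_k=\sum_{Q_j\subset R_k}\mu_jp_{Q_j}$. We have
$$\sum_jc_k(Q_j)\mu_j=\int F_k\,\big(h_k-c_k(Q)\big).$$
Indeed, either $c_k(Q)=0$, or all the $Q_j$ lie in $R_k$ and $\int F_k=\int Ab=0$. By \eqref{mu}, the function $u=|Q|\,|F_k|$ satisfies
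$$\frac1{|Q|}\int_Qu\le\varepsilon_k,\qquad\frac1{|Q|}\int_Q\Psi(u)\le1,$$
since $\sigma_b(Q_j)\le\varepsilon_k$ for $Q_j\subset R_k$, and $\|b\|_{BMO}\le1$. Hence \eqref{Lk}, \eqref{ck} and \eqref{JN} give
$$|L_k(A)|\le C+Ck\,\|u\|_{L\log L,Q}.$$
For each $\eta>0$ there is $C_\eta$ such that $\Phi(t/\eta)\le C_\eta t+\frac12\Psi(t)$ for all $t\ge0$. So $\|u\|_{L\log L,Q}\le\eta$ as soon as $C_\eta\varepsilon_k\le\frac12$. Thus $L_k(A)=o(k)$ uniformly in $A$, and Lemma \ref{big} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{H1} and Theorem \ref{h1}}

In this section $T$ is a Calder\'on-Zygmund operator of order $\delta$ with $T^*1=0$. By Theorem \ref{main} and Theorem A iii), to prove that $[b,T]$ is bounded from $H^1_b$ into $H^1$ or $h^1$, it is enough to bound it uniformly on blocks.

\begin{lemma}\label{image}
Let $A=\sum_ja_j$ be a $b$-block, or a $(2,b)$-atom regarded as a sum with one term. Then
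$$\Big\|[b,T](A)-\sum_j\Big(\int a_j\,T^*b\Big)p_{Q_j}\Big\|_{H^1}\le C\|b\|_{BMO}.$$
\end{lemma}

\begin{proof}
We have
$$[b,T](A)=\sum_j(b-b_{Q_j})Ta_j-T\Big(\sum_j(b-b_{Q_j})a_j\Big).$$
The argument of $T$ in the last term has $H^1$-norm at most $C\|b\|_{BMO}$. For a block, this follows from \eqref{ba} and the bound on $F$ in the proof of Theorem \ref{main}. For a $(2,b)$-atom, it is a multiple of an $L^{3/2}$-atom. As $T$ is bounded on $H^1$, the last term satisfies the required bound.

Now let $a$ be an $L^2$-atom related to $Q$, and $g=(b-b_Q)Ta$. Put $U_0=Q$ and $U_i=2^iQ\setminus2^{i-1}Q$ for $i\ge1$. The $L^2$-boundedness of $T$, the regularity of its kernel and the John-Nirenberg inequality give
$$\|g\|_{L^{3/2}(U_i)}\le C(1+i)2^{-i\delta}|2^iQ|^{-1/3}\|b\|_{BMO}.$$
So $g-(\int g)p_Q$ is a molecule, and its $H^1$-norm is at most $C\|b\|_{BMO}$ (see \cite{TW}). Since $\int g=\int a\,T^*b$, summing over $j$ proves the lemma.
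\end{proof}

\begin{proof}[Proof of Theorem \ref{H1}]
If $T^*b=cb$, the sum in Lemma \ref{image} is $cF$, and $\|F\|_{H^1}\le C\|b\|_{BMO}$ for blocks. This gives the boundedness.

Conversely, suppose that $[b,T](a)\in H^1$ for all $b$-atoms $a$. Integrating in Lemma \ref{image} gives $\int a\,T^*b=0$ for all of them. On the bounded compactly supported functions of mean zero, the functional $a\mapsto\int a\,T^*b$ thus vanishes on the kernel of $a\mapsto\int ab$. It is therefore a multiple of that functional, which means that $T^*b-cb$ is constant for some $c$.
\end{proof}

For the last proof we use the quadratic oscillation and a truncated weight:
$$\widetilde\sigma_g(Q)=\Big(\frac1{|Q|}\int_Q|g-g_Q|^2\Big)^{1/2},\qquad\|g\|_{(N)}=\sup_Q\Lambda_N(\ell(Q))\,\widetilde\sigma_g(Q),$$
where $\Lambda_N=\min(\Lambda,N)$ and $N\ge1$. This quantity is finite for every $g\in BMO$. By the John-Nirenberg inequality, $g\in LMO$ if and only if $\sup_N\|g\|_{(N)}<\infty$.

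\begin{lemma}\label{decay}
Let $g\in BMO$, let $Q$ be a cube of side $r$, and let $0<\rho\le1/(2\sqrt n)$. Then
$$\Lambda_N(\rho r)\,\widetilde\sigma_{T^*g}(\rho Q)\le C_\rho\Lambda_N(r)\,\widetilde\sigma_g(Q)+C\rho^\delta\log(e/\rho)\,\|g\|_{(N)},$$
where $C$ is independent of $\rho$, and both constants are independent of $N$. In particular, $\|T^*g\|_{(N)}\le C\|g\|_{(N)}$.
\end{lemma}

\begin{proof}
The number $\widetilde\sigma_{T^*g}(\rho Q)$ is the supremum of $|\int(g-g_Q)Ta|$ over the $L^2$-atoms $a$ related to $\rho Q$. On $Q$ we use the Cauchy-Schwarz inequality and the $L^2$-boundedness of $T$. Outside $Q$ we use $|Ta(x)|\le C(\rho r)^\delta|x-x_Q|^{-n-\delta}$, where $x_Q$ is the center of $Q$. This gives
$$\widetilde\sigma_{T^*g}(\rho Q)\le C\rho^{-n/2}\widetilde\sigma_g(Q)+C\rho^\delta\sum_{i\ge0}2^{-i\delta}\widetilde\sigma_g(2^iQ).$$
Multiply by $\Lambda_N(\rho r)$, and use $\Lambda_N(t)\le(1+\log\lambda)\Lambda_N(\lambda t)$ for $\lambda\ge1$.
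\end{proof}

\begin{proof}[Proof of Theorem \ref{h1}]
i) $\Rightarrow$ ii). By Lemma \ref{decay}, $T^*b\in LMO$. For a block $A=\sum_ja_j$, \eqref{pQ} then gives
$$\sum_j\Big|\int a_j\,T^*b\Big|\,\|p_{Q_j}\|_{h^1}\le C\sum_j|Q_j|\,\|a_j\|_{L^\infty}\,\sigma_{T^*b}(Q_j)\Lambda(\ell(Q_j))\le C_b.$$
By Lemma \ref{image}, $[b,T]$ is uniformly bounded on blocks with values in $h^1$.

The implication ii) $\Rightarrow$ iii) is immediate.

iii) $\Rightarrow$ i), for real $b$. We use an iteration of Campanato type. Fix a cube $Q$ of side $r$. By Theorem A iv), Lemma \ref{image} and \eqref{pQ},
$$\Lambda(r)\Big|\int a\,\mathcal R_jb\Big|\le C_b$$
for all $(2,b)$-atoms $a$ related to $Q$. These atoms form a ball in the orthogonal complement of $\{1,b\}$ in $L^2(Q)$. Projecting $\mathcal R_jb$ on the span of $1$ and $b$, we find real numbers $c_j$, depending on $Q$, such that
$$\Lambda(r)\,\widetilde\sigma_{g_j}(Q)\le C_b,\qquad\text{where } g_j=\mathcal R_jb-c_jb.$$
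Put $c=(c_1,\dots,c_n)$. By Lemma \ref{decay}, $\|g_j\|_{(N)}\le C(1+|c|)\|b\|_{(N)}$. Since $\sum_j\mathcal R_j^2=-{\rm Id}$, we have, modulo constants,
$$(1+|c|^2)\,b=-\sum_j(\mathcal R_jg_j+c_jg_j).$$
Apply Lemma \ref{decay}, with $\delta=1$, to $\mathcal R_jg_j$, and use $\widetilde\sigma_{g_j}(\rho Q)\le\rho^{-n/2}\widetilde\sigma_{g_j}(Q)$ for the other terms. We obtain
$$(1+|c|^2)\,\Lambda_N(\rho r)\,\widetilde\sigma_b(\rho Q)\le(1+|c|)\Big(C_\rho C_b+C\rho\log(e/\rho)\,\|b\|_{(N)}\Big).$$
Now $1+|c|\le2(1+|c|^2)$, and every cube is of the form $\rho Q$. Hence
$$\|b\|_{(N)}\le2C_\rho C_b+2C\rho\log(e/\rho)\,\|b\|_{(N)}.$$
Choose $\rho$ so small that $2C\rho\log(e/\rho)\le\frac12$. Since $\|b\|_{(N)}$ is finite, it is bounded independently of $N$, and so $b\in LMO$.
\end{proof}

\end{document}
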